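\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Equivalence of Proca and massless scalar collapse near the Choptuik solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that near the Choptuik solution the spherical collapse of a vector
field of mass $\mu$ is equivalent to that of a massless scalar field. The data
of the two theories are in one-to-one correspondence, and corresponding
solutions differ by $O((\mu\ell)^{2-\eta})$ at length scale $\ell$, however many
echoes they undergo. The power 2 is optimal. In particular, for every $\mu$
there are exact Einstein-Proca solutions that tend to the Choptuik solution.
They are limits, in a H\"older norm, of solutions with arbitrarily small trapped
spheres, and their smooth neighbors have the massless scaling limit. The
theorems assume nothing about the mode spectrum.
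\end{abstract}

\maketitle

\section{Introduction}

Choptuik \cite{chop} discovered that the black hole threshold of a spherical
massless scalar field is governed by a discretely self-similar (DSS) solution.
One would like to know which other kinds of matter share this solution. Brady
\textit{et al.} \cite{bcg} found it in simulations of a massive scalar field,
alongside a periodic critical solution. Garfinkle, Mann and Vuille \cite{gmv}
found the same for a Proca field $A_a$ of mass $\mu$. Their DSS solution agrees
with Choptuik's to numerical accuracy. They explained this by a formal limit
$\mu\to0$ in which $\mu A_a$ becomes the gradient of a massless scalar. Formal
arguments that a dimensionful coupling drops out at small scales go back to
\cite{gmg,hka}; see \cite{review} for a review.

These arguments leave a gap. The Choptuik solution fails to solve the Proca
equations by terms of order $(\mu\ell)^2$ at length scale $\ell$, and an error
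made during one echo can be amplified during all the later ones. Smallness of
the mass terms therefore does not show that any Proca solution follows the
Choptuik solution down to the singularity.

Rigorous work has so far concerned other systems. Reiterer and Trubowitz
\cite{rt} proved that the massless Choptuik solution exists, but did not treat
perturbations. Singh \cite{singh} constructed massless solutions that approach
Christodoulou's continuously self-similar ones, which have limited regularity.
Zheng \cite{zheng} did so for a charged scalar field, and lists the charged
analogue for critical collapse as open. We know of no earlier proof that
Choptuik's singularity occurs for a massive field.

In this paper we close the gap. We show that the effect of the mass can be
cancelled, for all echoes at once and for all nearby solutions, by changing the
data in finitely many fixed directions. Our one computer-assisted input is the
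theorem of \cite{rt}. Section 2 sets up the equations and proves two lemmas.
The theorems are in section 3, and section 4 discusses their scope.

\section{Equations and Analytical Methods}

With the conventions of \cite{gmv}, the field equations are
\begin{equation}
\nabla_aF^{ab}=\mu^2A^b,\qquad
G_{ab}=2F_{ac}F_b{}^c+2\mu^2A_aA_b
-g_{ab}\left(\tfrac12F_{cd}F^{cd}+\mu^2A_cA^c\right).
\end{equation}
We use double null coordinates,
\begin{equation}
ds^2=-\Omega^2du\,dv+r^2d\Sigma^2,
\end{equation}
where $d\Sigma^2$ is the unit sphere. The center is $v=u$. It is regular if the
fields are regular up to it, with $r=0$ and $\Omega^2=4r_v^2$ there. Put
$P_a=\mu A_a$ and $F_{uv}=\frac12\mu\Omega^2E$, so that $W=\mu E$ is the radial
electric field. The matter equations become
\begin{equation}\label{matter}
\partial_v(r^2E)=-r^2P_v,\qquad \partial_u(r^2E)=r^2P_u,\qquad
\partial_uP_v-\partial_vP_u=\tfrac12\mu^2\Omega^2E .
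\end{equation}
They imply
\begin{equation}\label{div}
\partial_u(r^2P_v)+\partial_v(r^2P_u)=0
\end{equation}
and hence
\begin{equation}\label{Pwave}
\partial_u(rP_v)=-r_vP_u+\tfrac14\mu^2r\Omega^2E,\qquad
\partial_v(rP_u)=-r_uP_v-\tfrac14\mu^2r\Omega^2E .
\end{equation}
The Einstein equations are
\begin{align}
\partial_v(\Omega^{-2}r_v)&=-r\Omega^{-2}P_v^2,\label{ray}\\
\partial_v(rr_u)&=-\tfrac14\Omega^2(1-\mu^2r^2E^2),\label{rwave}\\
\partial_u\partial_v\ln\Omega^2&=\frac{\Omega^2}{2r^2}+\frac{2r_ur_v}{r^2}
-2P_uP_v-\mu^2\Omega^2E^2,\label{Owave}
\end{align}
together with (\ref{ray}) with $v$ replaced by $u$. At $\mu=0$ the form $P_a$ is
a gradient, and these are the equations of a massless scalar field.

We now solve the constraints, following \cite{dc86,gmv}. Suppose that
$\lambda\equiv r_v>0$, and let $\lambda_0(u)$ be its central value. On each
outgoing cone write $\partial_r=\lambda^{-1}\partial_v$ and
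$\bar f=r^{-1}\int_0^rf\,dr$. Define $\phi$, up to a constant, by $\phi_v=P_v$
everywhere and $\phi_u=P_u$ at the center. Put
\begin{equation}
h=\partial_r(r\phi),\qquad \theta=h-\bar h,\qquad
g=\exp\int_0^r\theta^2\frac{dr}{r},\qquad Y=g(1-\mu^2r^2E^2).
\end{equation}
Then $\phi=\bar h$. Integrating (\ref{matter}), (\ref{ray}) and (\ref{rwave})
from the center gives
\begin{equation}\label{fields}
E=-\frac1{r^2}\int_0^rr\theta\,dr,\quad \Omega^2=4\lambda_0\lambda g,\quad
P_u=\phi_u-2\mu^2\lambda_0\int_0^rgE\,dr,\quad r_u=-\lambda_0\bar Y .
\end{equation}
Differentiate the last formula in $v$. Also insert $P_u$ in (\ref{div}), using
$\partial_u(r^2\phi_v)+\partial_v(r^2\phi_u)=2r[(r\phi)_{uv}-r_{uv}\phi]$. The
results are
\begin{equation}\label{evol}
\partial_u\ln\lambda=-\lambda_0\partial_r\bar Y,\qquad
\partial_uh=\lambda_0\theta\,\partial_r\bar Y
+\mu^2\lambda_0\Big(rgE+2\int_0^rgE\,dr\Big).
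\end{equation}
Unlike \cite{gmv}, we keep $\lambda$ as an unknown. This fixes the
characteristics and makes the system semilinear.

Conversely, let $(\lambda,h)$ solve (\ref{evol}), set $r=\int_u^v\lambda\,dv$,
and define $E$, $\Omega^2$ and $P_u$ by (\ref{fields}). Equation (\ref{ray}) and
the first and third of equations (\ref{matter}) hold by construction. Equations
(\ref{evol}) give $r_u=-\lambda_0\bar Y$, and then (\ref{rwave}) and
(\ref{div}). By (\ref{div}), $\partial_u(r^2E)-r^2P_u$ is independent of $v$, so
it vanishes as it does at the center. Thus the matter equations hold, and the
difference $\mathcal E_{ab}$ of the two sides of the Einstein equation is
divergence free, with $\mathcal E_{vv}=\mathcal E_{uv}=0$. Since $r_v\ne0$, the
$v$ component of the divergence makes the angular part of $\mathcal E_{ab}$
vanish. The $u$ component then gives $\partial_v(r^2\mathcal E_{uu})=0$, so
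$\mathcal E_{uu}=0$. Hence $(\lambda,h)$ are free data for the full system.

We use the following theorem of Reiterer and Trubowitz \cite{rt}. \emph{There
are constants $K=1.72272\ldots$ and $\mu_{\rm RT}=0.168307\ldots$ and a real
analytic solution of the massless equations on $u<0$, $u\le v<-u/81$, with
regular center, such that the map
$(u,v)\mapsto e^{-2\pi\mu_{\rm RT}}(u,v)$ multiplies the metric by $e^{-2K}$ and
$\phi$ by $-1$. Its scalar curvature is not identically zero.} This is what we
mean by the Choptuik solution. Set
\begin{equation}
\Delta=2K,\qquad T=4\pi\mu_{\rm RT},\qquad a=\Delta/T=1.629\ldots
\end{equation}
and, for a length $\ell_0$, introduce scaled variables by
\begin{equation}
u=-e^{-\tau},\quad x=1-\frac vu,\quad \ell=\ell_0e^{-a\tau},\quad
r=\ell R,\quad \partial_xR=e^b,\quad \epsilon=(\mu\ell)^2 .
\end{equation}
The center is $x=0$, and the past light cone of the singularity is $x=1$. With
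$D=\partial_\tau+(x-1)\partial_x$, equations (\ref{evol}) become
\begin{equation}\label{scaled}
Db=a-1-\Gamma,\qquad
Dh=\Gamma\theta+\epsilon e^{b(0)}\Big(RgE+2\int_0^RgE\,dR\Big),
\end{equation}
where $b(0)$ is the central value, $\Gamma=e^{b(0)}\partial_R\bar Y$ and
$Y=g(1-\epsilon R^2E^2)$. We abbreviate this as $Dw=N(w,\epsilon)$, with
$w=(b,h)$.

The Choptuik solution has $r_v>0$ for $x\le1$. Indeed, (\ref{rwave}) shows that
$rr_v$ strictly decreases along ingoing rays. A ray with $v<0$ ends at the
center, where $rr_v=0$. On the ray $v=0$, $rr_v$ is $e^{(1-2a)\tau}$ times a
periodic function, and so tends to zero. By periodicity we can fix $x_*$ with
$1<x_*<82/81$ such that $r_v>0$ for $x\le x_*$. The Choptuik solution is then an
analytic $T$-periodic solution $w_*$ of (\ref{scaled}) at $\epsilon=0$ on
$[0,x_*]$. Its field $E_*$ is not identically zero. Otherwise $\phi_v$, and with
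it the scalar curvature, would vanish on an open set, and so everywhere.

Our phase space is $X=C^k([0,x_*])^2$, with norm $\|\cdot\|$.

\medskip\noindent\textbf{Lemma 1.} \emph{For $k\ge1$, $N$ is a smooth map from
$X\times\mathbb R$ to $X$, and is affine in $\epsilon$.}

\smallskip\noindent\emph{Proof.} The averages
$I_jf(x)=\int_0^1s^jf(sx)\,ds$ are bounded on $C^k$. Put $L=e^b$ and
$\varrho=I_0L>0$. Then
\begin{equation}\label{av1}
R=x\varrho,\qquad \bar h=\varrho^{-1}I_0(Lh),\qquad
E=-\varrho^{-2}I_1(\varrho L\theta).
\end{equation}
If $\theta\in C^k$ vanishes at $0$, then $\theta/x=I_0\theta'$ is in $C^{k-1}$,
and $x(\theta/x)^{(k)}=\theta^{(k)}-k(\theta/x)^{(k-1)}$ is continuous. By the
Leibniz rule, $(\theta_1,\theta_2)\mapsto\theta_1\theta_2/x$ is therefore a
bounded bilinear map from such functions into $C^k$. With $\Theta=\theta^2/x$ we
have $g=\exp\int_0^x\varrho^{-1}L\Theta\,dx$. Next use
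$\partial_R\bar f=(f-\bar f)/R=R^{-2}\int_0^RR\,\partial_Rf\,dR$ and
$R\,\partial_Rg=g\theta^2$ to obtain
\begin{equation}\label{av2}
\partial_R\bar Y=\varrho^{-2}I_1(Lg\Theta)
-\epsilon\left[RgE^2-x\varrho^{-2}I_2(Lg\varrho^2E^2)\right].
\end{equation}
Thus $N$ is composed of bounded linear and bilinear maps, exponentials, and
reciprocals of positive functions. $\square$

\medskip
From now on we fix $k\ge4$. Both ends of $[0,x_*]$ are outflow boundaries. The
equation $Df=0$ is solved by the strongly continuous semigroup
$S(t)f(x)=f(1+e^{-t}(x-1))$, and (\ref{scaled}) takes the form
\begin{equation}\label{duh}
w(\tau)=S(\tau)w(0)+\int_0^\tau S(\tau-s)N(w(s),\epsilon(s))\,ds .
\end{equation}
By Lemma 1 and Picard iteration, data near $w_*(0)$ with $\epsilon(0)$ small
give a unique solution on $[0,T]$, which depends smoothly on $w(0)$ and
$\epsilon(0)$. Differentiating the equation shows that it is $C^k$ in
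$(\tau,x)$. For $z_n=w(nT)-w_*(0)$ we get
\begin{equation}\label{map}
z_{n+1}=Mz_n+f(z_n,\epsilon_n),\qquad
\epsilon_n=(\mu\ell_0)^2q^n,\qquad q=e^{-2\Delta}.
\end{equation}
Here $f$ is smooth near $(0,0)$, with $f(0,0)=0$ and $\partial_zf(0,0)=0$. The
operator $M$ evolves \emph{massless} linear perturbations through one period.

\medskip\noindent\textbf{Lemma 2.} \emph{Outside the disk of radius
$e^{(a-1-k)T}$, the spectrum of $M$ consists of isolated eigenvalues of finite
algebraic multiplicity. This radius is less than $q$.}

\smallskip\noindent\emph{Proof.} We split off a compact operator, as is usual
for self-similar blowup \cite{donn}. Call a bounded operator on $C^k$
regularizing if it is also bounded into $C^{k+1}([x_1,x_*])$ for every $x_1>0$.
The $I_j$ are regularizing, and so is evaluation at $0$. The property survives
composition with a bounded operator on the right and multiplication by a smooth
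function on the left. By (\ref{av1}) and (\ref{av2}), the variations of
$\varrho$, $\bar h$ and $\Gamma$ at $(w_*,0)$ are regularizing functions of the
variation $\dot w$. The linearized equation is therefore
\begin{equation}
D\dot w=(0,\Gamma_*\dot h)+\mathcal K(\tau)\dot w ,
\end{equation}
with $\mathcal K$ regularizing uniformly in $\tau$.

Let $V(\tau,s)$ be the propagator with $\mathcal K$ dropped. It is $S(\tau-s)$
followed by multiplication by a smooth function, so it uses only values at
$x\ge1-e^{s-\tau}$. In the formula
\begin{equation}
M\dot w(0)=V(T,0)\dot w(0)+\int_0^TV(T,s)\mathcal K(s)\dot w(s)\,ds ,
\end{equation}
the integral over $[0,T-t]$ is thus bounded into $C^{k+1}$, and so is a compact
operator on $X$. The rest of the integral has norm $O(t)$. Hence $M-V(T,0)$ is
compact.

By (\ref{scaled}), $D\dot h=\Gamma_*\dot h$ is equivalent to
$D(e^{b_*+(1-a)\tau}\dot h)=0$. So $V(T,0)$ is similar to
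$S(T)\oplus e^{(a-1)T}S(T)$. The functions whose first $k$ Taylor coefficients
at $x=1$ vanish form an $S(T)$-invariant subspace of codimension $k$. On it
$\sup|f^{(k)}|$ is an equivalent norm, in which $\|S(T)\|\le e^{-kT}$. Therefore
$M$ is a compact perturbation of an operator of spectral radius at most
$e^{(a-1-k)T}$, and the analytic Fredholm theorem gives the first claim. The
second holds because $q=e^{-2aT}$ and $k\ge4>3a-1$. $\square$

\section{Results}

Our main result pairs each massless solution near $w_*$ with a Proca solution.
Write $\epsilon_0=(\mu\ell_0)^2$. For any given mass, $\epsilon_0$ is small when
$\ell_0$ is small compared with the Compton wavelength.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $0<\eta<1$. There are constants
$\delta,C>0$ and a finite-dimensional space $\mathcal P$ of pairs of polynomials
in $x$ with the following property. For every small enough $\epsilon_0$ there is
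a homeomorphism $H$ of $X$ with}
\begin{equation}
H(w)-w\in\mathcal P,\qquad \|H(w)-w\|\le C\epsilon_0 .
\end{equation}
\emph{Let $w^0$ be the massless solution with data $w$, and $w^\mu$ the Proca
solution with data $H(w)$. Suppose that either one is within $\delta$ of
$w_*(0)$ at $\tau=0,T,\dots,nT$. Then both exist for $0\le\tau\le(n+1)T$, and on
this interval}
\begin{equation}\label{main}
\|w^\mu(\tau)-w^0(\tau)\|\le C(\mu\ell_0)^\eta(\mu\ell)^{2-\eta}.
\end{equation}
\emph{The constants do not depend on $n$, $w$ or $\epsilon_0$.}

\smallskip\noindent\emph{Proof.} We apply the Lyapunov-Perron method to the
difference of the two solutions. By Lemma 2, $X=X_s\oplus X_f$, where the slow
space $X_s$ belongs to the eigenvalues of modulus greater than $q$ and is finite
dimensional. On the fast space $X_f$ the spectral radius is at most $q$. Let
$\Pi_s,\Pi_f$ be the projections. Choose $q<\rho'<\rho\le q^{1-\eta/2}$, with
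$\rho$ less than the modulus of every slow eigenvalue. Polynomials are dense in
$X$, so $\Pi_s$ maps them onto $X_s$. We can thus choose $\mathcal P$ with
$X=\mathcal P\oplus X_f$.

For a sequence $c=(c_n)$ in $X$, let $\|c\|_\rho=\sup_n\rho^{-n}\|c_n\|$. If
this is finite, the problem
\begin{equation}
d_{n+1}=Md_n+c_n,\qquad d_0\in\mathcal P,\qquad \|d\|_\rho<\infty
\end{equation}
has the solution $d=\mathcal Rc$ given by
\begin{equation}\label{green}
d_n=M^n\zeta+\sum_{j<n}M^{n-1-j}\Pi_fc_j-\sum_{j\ge n}M^{n-1-j}\Pi_sc_j ,
\end{equation}
where $\zeta\in X_f$ is fixed by $d_0\in\mathcal P$. It is unique, because for
$c=0$ the bound on $d$ forces $d_0\in X_f\cap\mathcal P=\{0\}$. Summing
geometric series shows that $\mathcal R$ is bounded in both $\|\cdot\|_\rho$ and
$\|\cdot\|_{\rho'}$.

Replace $f$ in (\ref{map}) by $\tilde f(z,\epsilon)=f(\chi(z),\epsilon)$, where
$\chi(z)=z\min(1,2\delta/\|z\|)$. This changes nothing for $\|z\|\le2\delta$.
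For $0\le\epsilon\le\delta$ and all $z,z'\in X$,
\begin{equation}\label{lip}
\|\tilde f(z,\epsilon)-\tilde f(z',\epsilon)\|\le C\delta\|z-z'\|,\qquad
\|\tilde f(z,\epsilon)-\tilde f(z,0)\|\le C\epsilon .
\end{equation}
Let $z_n$ be an orbit of the modified massless map. Then $y_n=z_n+d_n$ is an
orbit of the modified Proca map, with $d_0\in\mathcal P$ and
$\|d\|_\rho<\infty$, exactly when
\begin{equation}\label{fix}
d=\mathcal R\,c(z,d),\qquad
c_n(z,d)=\tilde f(z_n+d_n,\epsilon_n)-\tilde f(z_n,0).
\end{equation}
For small $\delta$, (\ref{lip}) makes the right side a contraction in $d$, with
constant $\frac12$ in both weighted norms. Since $\epsilon_n=\epsilon_0q^n$ and
$q<\rho'$, the unique solution obeys $\|d\|_{\rho'}\le C\epsilon_0$. Define
$H(w_*(0)+z_0)=w_*(0)+y_0$.

If the Proca orbit $y_n$ is given instead, the same argument applies with
$c_n=\tilde f(y_n,\epsilon_n)-\tilde f(y_n-d_n,0)$. It yields a unique massless
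partner, so $H$ is a bijection. For continuity, let $z'$ be a second massless
orbit and $d'$ its correction. By the contraction property,
\begin{equation}
\|d-d'\|_\rho\le C\|c(z,d)-c(z',d)\|_\rho .
\end{equation}
The $n$th term on the right tends to zero as $z_0'\to z_0$, and it is always at
most $C\epsilon_0\rho'^n$. Since $\rho'<\rho$, the norm tends to zero. The proof
for $H^{-1}$ is the same.

Finally, suppose that one orbit has norm at most $\delta$ through step $n$. The
other then has norm at most $\delta+C\epsilon_0\le2\delta$, so both solve the
unmodified equations. For $jT\le\tau\le(j+1)T$ with $j\le n$, smooth dependence
on the data gives
\begin{equation}
\|w^\mu(\tau)-w^0(\tau)\|\le C(\|d_j\|+\epsilon_j)\le C\epsilon_0q^{(1-\eta/2)j},
\end{equation}
which is (\ref{main}). $\square$

\medskip
It follows that a solution which stays in this neighborhood converges to $w_*$
if and only if its partner does. A solution that leaves after many echoes does
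so in almost the same state as its partner. For the partner of $w_*$ itself we
can remove the loss $\eta$.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $\mu>0$ and small enough
$\ell_0$, the real analytic data $H(w_*(0))$ give a Proca solution for all
$\tau\ge0$, with}
\begin{equation}\label{sharp}
\|w^\mu(\tau)-w_*(\tau)\|\le C(1+\tau)^J(\mu\ell)^2 .
\end{equation}
\emph{Here $J$ is the size of the largest Jordan block of $M$ with eigenvalue of
modulus $q$, and $J=0$ if there is none. The power 2 is optimal: if a Proca
solution with $\mu>0$ and a massless solution both converge to $w_*$, their
difference is not $o((\mu\ell)^2)$.}

\smallskip\noindent\emph{Proof.} Take $z_n=0$ in (\ref{fix}). Since $\rho^2<q$,
we have $c_n=O(\epsilon_n+\|d_n\|^2)=O(\epsilon_n)$. By Lemma 2,
$\|M^n\Pi_f\|\le C(1+n)^{J-1}q^n$. Moreover this norm is $O(q_1^n)$ for some
$q_1<q$ if $J=0$. Inserting these bounds in (\ref{green}) gives
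$\|d_n\|\le C(1+n)^J\epsilon_n$, and hence (\ref{sharp}).

For optimality write $N(w,\epsilon)=N(w,0)+\epsilon N_1(w)$, and suppose that
the difference is $o(\epsilon)$. Subtract the two versions of (\ref{duh})
started at $nT$, divide by $\epsilon_n$, and let $n\to\infty$. This gives
\begin{equation}
\int_0^tS(t-s)e^{-2as}N_1(w_*(s))\,ds=0,\qquad 0\le t\le T .
\end{equation}
Applying $D$ shows that $N_1(w_*)\equiv0$. The first component of $N_1$ is
$e^{b(0)}\partial_R\overline{gR^2E^2}$, so $E_*\equiv0$. This is a
contradiction. $\square$

\medskip
By (\ref{fields}), the rescaled metric of this solution converges to the
Choptuik metric, and $\mu A_a$ converges to $\nabla_a\phi_*$ in the coordinates
$(\tau,x)$. The scalar curvature is $2P_aP^a$, so $\ell^2$ times the curvature
approaches the nonzero periodic Choptuik value. The curvature therefore blows up
at $u=v=0$. The center reaches this point in the finite proper time
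$2\int\ell e^{b(0)}d\tau$, and there are no trapped spheres in $x\le x_*$. The
electric field neither blows up nor dies away. It echoes at a fixed amplitude,
with $W-\mu E_*\to0$.

We next show that arbitrarily small trapped spheres form from data close to
those of this solution. The mechanism is Christodoulou's blueshift instability
\cite{dc99}, in the thin shell form used for scalar fields in \cite{liliu,li}.

\medskip\noindent\textbf{Theorem 3.} \emph{Take a Proca solution that is bounded
in $X$ for $\tau\ge0$, such as that of Theorem 2. Let $0<\alpha<a-1$, and let
$\psi\ne0$ be smooth with compact support in $(0,1)$. Add
$\nu^\alpha\psi((x-1)/\nu)$ to the initial value of $h$. For all small $\nu$,
the new solution contains a trapped sphere of radius comparable to
$\ell_0\nu^{a(1+2\alpha)/(2a-1)}$.}

\smallskip
The perturbation tends to zero in $C^{\alpha'}$ for every $\alpha'<\alpha$.

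\smallskip\noindent\emph{Proof.} Rescale so that $\ell_0=1$, and put $s=-u$ and
$t=\nu^\alpha$. A subscript $\circ$ denotes the value at $v=0$ and the same $u$,
and $[f]=f-f_\circ$. The solution at $v=0$ is unchanged by the perturbation.
There $r\asymp s^a$, $\lambda\asymp s^{a-1}$, $\Omega^2\asymp s^{2a-2}$,
$r_u=O(s^{a-1})$, $P_u,P_v=O(1/s)$ and $E=O(1)$.

For a constant $B$ to be chosen, define $s_1$ by $\nu t^2=Bs_1^{2a-1}$, and put
$\kappa=\nu/s_1$ and $\omega=\nu/s+\nu ts^{-a}$. As $\nu\to0$,
\begin{equation}\label{small}
\kappa^{2a-1}=B\nu^{2(a-1-\alpha)}\to0,\qquad
s_1^{a-1}/t=\sqrt{\kappa/B}\to0,\qquad
\omega\le\kappa+\sqrt{B\kappa}\to0
\end{equation}
for $s\ge s_1$. On the initial cone $rP_v=\lambda\theta$, so
$[rP_v]=t(\lambda_1\psi(v/\nu)+o(1))$ there, where $\lambda_1=\lambda(-1,0)$.

We work in $s_1\le s\le1$, $0\le v\le\nu$, under the bootstrap assumptions
\begin{equation}\label{boot}
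|[\ln r]|\le1,\qquad |[\ln\Omega^2]|\le1,\qquad
|[rP_v]|\le(1+\lambda_1\sup|\psi|)\,t .
\end{equation}
Constants may depend on $B$ until the last step. We have
$P_v=O(s^{-1}+ts^{-a})$, and so
\begin{equation}\label{flux}
\int_0^\nu|P_v|\,dv=O(\omega),\qquad
\int_0^\nu rP_v^2\,dv=O(\nu s^{a-2}+\nu t^2s^{-a})=O(s^{a-1}).
\end{equation}
Integrate (\ref{ray}), (\ref{matter}), (\ref{rwave}) and (\ref{Pwave}) in $v$,
in that order. This gives
\begin{equation}
\lambda=O(s^{a-1}),\quad [\ln r]=O(\nu/s),\quad [E]=O(\omega),\quad
r_u=O(s^{a-1}),\quad [P_u]=O(\omega/s).
\end{equation}
The right side of (\ref{Owave}) is then $O(s^{-2}+ts^{-a-1})$, and
$\partial_v\ln\Omega^2=O(1)$ initially. Integrating in $u$ and $v$ gives
$[\ln\Omega^2]=O(\omega)$. Returning to (\ref{ray}) and (\ref{flux}), we find
$[\lambda]=O(\omega s^{a-1}+\nu t^2s^{-a})$. The first of equations
(\ref{Pwave}) now yields
\begin{equation}
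\partial_u[rP_v]=O(\nu s^{a-3}+\nu ts^{-2}+\nu t^2s^{-a-1}).
\end{equation}
Since $1<a<2$, the integral of this is
$O(\kappa s_1^{a-1}+\kappa t+Bs_1^{a-1})$, which is $o(t)$ by (\ref{small}).
Hence $[rP_v]=t(\lambda_1\psi(v/\nu)+o(1))$ throughout.

This improves all of (\ref{boot}). We have bounded every quantity on the right
sides of the semilinear system (\ref{matter})--(\ref{Owave}), with $r$ and
$\Omega$ bounded away from zero. So the solution exists on the whole rectangle.

At $s=s_1$ we have $(rP_v)_\circ=o(t)$. Equation (\ref{ray}) then gives, at
$v=\nu$,
\begin{equation}
\frac{\Omega_\circ^2}{\Omega^2}\,\lambda
=\lambda_\circ-(1+o(1))\frac{\nu t^2\lambda_1^2}{r_\circ}\int_0^1\psi^2
\le s_1^{a-1}\big(C_1-(1+o(1))c_1B\big),
\end{equation}
with $C_1,c_1>0$ independent of $B$. For $B=2C_1/c_1$ and small $\nu$ this is
negative. Also $\mu^2r^2E^2<1$ on this cone when $\nu$ is small, so $r_u<0$ by
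(\ref{fields}) and (\ref{rwave}). The sphere is therefore trapped, and its
radius is comparable to $s_1^a$. $\square$

\medskip
We turn to the scaling laws for smooth families of data. Let $\Lambda$ be the
spectral radius of $M$. Translating $u$ and $v$ together gives the linearized
solution $e^\tau(\partial_\tau+x\partial_x)(b_*+(1-a)\tau,h_*)$. It is nonzero
because $a\ne1$, and so $\Lambda\ge e^T>1$. Let $X_+$ be the finite-dimensional
spectral subspace of the eigenvalues of modulus $\Lambda$, with projection
$\Pi_+$. Negative powers of $M$ below act on $X_+$.

\medskip\noindent\textbf{Theorem 4.} \emph{There are $\delta,\xi_0>0$ and a
continuous map $U(\xi)=\xi+O(\|\xi\|^2)$ from $X_+$ to $X$, all determined by
the massless equations, with the following property. Let $\epsilon_0\le\delta$,
and let $w(\tau;p)$ be Proca solutions whose data depend in a $C^2$ way on
$p\in X_+$. Suppose that $w(nT;0)$ stays within $\delta$ of $w_*(0)$ and
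converges to it exponentially. Then the limit}
\begin{equation}
\mathcal L=\lim_{n\to\infty}M^{-n}\Pi_+\,\partial_pw(nT;0)
\end{equation}
\emph{exists. If $\mathcal L$ is invertible, there is $c>0$ such that for large
$n$, uniformly in $\|\xi\|\le\xi_0$,}
\begin{equation}\label{univ}
w(nT;\mathcal L^{-1}M^{-n}\xi)=w_*(0)+U(\xi)+O(e^{-cn}).
\end{equation}

\noindent\emph{Proof.} The argument is of the kind used for period doubling
\cite{cel}. Choose an equivalent norm in which $\|M\|<\Lambda^{3/2}$. Take
$\delta$ so small that the maps $\Phi_\epsilon(z)=Mz+\tilde f(z,\epsilon)$ have
Lipschitz constant at most $\Lambda^{3/2}$ in that norm. For $0<\beta<1/4$ put
$\Lambda_\pm=\Lambda^{1\pm\beta}$. Then $\|M^j\|\le C\Lambda_+^j$ and
$\|M^{-j}\|\le C\Lambda_-^{-j}$, and
$\varsigma\equiv\Lambda^{3/2}\Lambda_-^{-2}<1$.

Successive terms of the sequence $\Phi_0^n(M^{-n}\xi)$ differ by
$O(\varsigma^n\|\xi\|^2)$. Its limit $U(\xi)$ is therefore continuous, equals
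$\xi+O(\|\xi\|^2)$, and satisfies $\Phi_0(U(\xi))=U(M\xi)$. Choose $\xi_0$ so
that $\|U(M^{-j}\xi)\|\le\delta/2$ for all $j\ge0$ when $\|\xi\|\le\xi_0$.

Let $y_j(p)$ be the orbit of $w(0;p)-w_*(0)$ under the maps
$\Phi_{\epsilon_j}$, and put $y_j=y_j(0)$. By hypothesis
$\|y_j\|+\epsilon_j=O(\sigma^j)$ for some $\sigma<1$. The derivatives
$Z_j=\partial_py_j(0)$ obey $Z_{j+1}=(M+B_j)Z_j$, where
$B_j=\partial_zf(y_j,\epsilon_j)=O(\sigma^j)$. Gronwall's inequality gives
$Z_j=O(\Lambda_+^j)$. Choose $\Lambda'<\Lambda$ larger than $\sigma\Lambda$ and
than the spectral radius of $M$ on the kernel of $\Pi_+$. Then take $\beta$ so
small that $\sigma\Lambda_+<\Lambda'<\Lambda_-$. Variation of constants gives
\begin{equation}\label{L}
Z_j=M^j\mathcal L+O(\Lambda'^j),\qquad
\mathcal L=\Pi_+Z_0+\sum_{i\ge0}M^{-1-i}\Pi_+B_iZ_i .
\end{equation}

Now let $p=\mathcal L^{-1}M^{-n}\xi$. For $0\le j\le n$ define
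\begin{equation}
\xi_j=M^{j-n}\xi,\qquad U_j=U(\xi_j),\qquad \pi_j=\Lambda_-^{j-n},\qquad
e_j=Z_jp+U_j-\xi_j .
\end{equation}
With $\sigma_1=\max(\sigma,\Lambda'/\Lambda_-)<1$, we have $U_j=O(\pi_j)$,
$U_j-\xi_j=O(\pi_j^2)$ and $e_j-U_j=O(\sigma_1^j\pi_j)$. In particular
$\|y_j+e_j\|\le7\delta/4$ for large $n$. Taylor's theorem gives
\begin{equation}
\Phi_{\epsilon_j}(y_j+e_j)=y_{j+1}+(M+B_j)e_j+f(e_j,0)+O(\sigma^j\|e_j\|^2),
\end{equation}
while $U_{j+1}=MU_j+f(U_j,0)$. Subtracting, we find
\begin{equation}
\Phi_{\epsilon_j}(y_j+e_j)-y_{j+1}-e_{j+1}
=B_j(U_j-\xi_j)+f(e_j,0)-f(U_j,0)+O(\sigma^j\pi_j^2)=O(\sigma_1^j\pi_j^2).
\end{equation}
Initially $y_0(p)-y_0-e_0=O(\pi_0^2)$. Each error grows by at most
$\Lambda^{3/2}$ per step, so for all $i\le n$
\begin{equation}
\|y_i(p)-y_i-e_i\|\le C\sum_{j\le n}\varsigma^{\,n-j}\sigma_1^j=O(e^{-cn}).
\end{equation}
Thus the cutoff is never active, and the case $i=n$ is (\ref{univ}). $\square$

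\medskip
The hypotheses can be met. Take the family $w^\mu(0)+p$ through the solution of
Theorem 2. Then (\ref{L}) gives $\mathcal L=1+O(\epsilon_0)$.

Theorem 4 holds whatever the dimension of $X_+$. Numerical work on the massless
field \cite{gund} finds a single dominant mode, with
$\gamma\equiv\Delta/\ln\Lambda\approx0.374$. Suppose, for this paragraph only,
that $X_+$ is a line on which $M=\Lambda$. For small $p\ne0$ choose $n$ so that
$\xi=\Lambda^n\mathcal Lp$ obeys $\xi_0/\Lambda<|\xi|\le\xi_0$. The solution
then departs from $w_*$ at the length scale
$\ell(nT)=\ell_0|\mathcal Lp/\xi|^\gamma$. Consider any quantity
$\mathcal O=\ell^mO(w,\epsilon)$ evaluated at this time, with $O$ continuous.
By (\ref{univ}),
\begin{equation}
\mathcal O=\ell_0^m|\mathcal Lp|^{m\gamma}
\left[\Psi_\pm(\ln|\mathcal Lp|)+o(1)\right],
\end{equation}
where $\Psi_\pm(\ln|\xi|)=|\xi|^{-m\gamma}O(w_*(0)+U(\xi),0)$, extended with
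period $\Delta/\gamma$, and $\pm$ is the sign of $\xi$. These functions depend
neither on $\mu$ nor on the family. So the exponent and the whole shape of the
periodic wiggle \cite{gund,hp} are exactly the massless ones. The curvature has
$m=-2$. The Proca charge $r^2W$ is $\mu$ times a quantity with $m=2$, and so
scales as $\mu|p|^{2\gamma}$.

\section{Conclusions}

The agreement seen in \cite{gmv} between the Proca and scalar DSS solutions is
thus exact in the limit of small scales, and it extends to every solution near
the Choptuik solution. The mass acts as a source that shrinks by the factor
$e^{-2\Delta}$ in each period. Modes that decay at least this fast simply follow
the source. The others are finite in number, and adjusting the data cancels the
response in each of them. This is why we do not need to know how many unstable
modes there are.

The method also covers the massive scalar field of \cite{bcg}. For that field
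one replaces $E$ by $\bar h$ in $Y$, and the last term of (\ref{scaled}) by
$-\epsilon e^{b(0)}Rg\bar h$. Lemma 1 still holds and $M$ is unchanged, so
Theorems 1, 2 and 4 carry over with the same proofs.

Several questions remain. Our theorems are local: they concern data near the
Choptuik solution and a neighborhood of the past light cone of its singularity.
They do not show that a given Gaussian family reaches this neighborhood, nor do
they control the final black hole mass or the future light cone. The existence
of a single physical growing mode, and the value of $\gamma$, are still known
only numerically, although these are now questions about the massless field
alone. We have not treated the periodic type I solution of \cite{gmv}.

\end{document}
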